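\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
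\DeclareMathOperator{\vol}{vol}

\title[Self-localization to all orders]{Self-localization to all orders in quantum lattice gases without disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider quantum spin $\frac12$ systems, or hard-core lattice gases, on $\Z^d$. The Hamiltonian is a translation invariant classical pair interaction of infinite range, plus an arbitrary finite range perturbation of size $g$. For screened interactions (Yukawa or exponential if $d\geq2$, stretched exponential in any dimension) we prove that each spin is conserved, up to an error $g^c$, during times $g^{-n}$ for every $n$. This holds at every non-zero temperature and uniformly in the volume. At infinite temperature and any density, particle diffusion vanishes on the same time scales. The localization without disorder predicted by Kagan and Maksimov is thus valid, for these interactions, to all orders of perturbation theory. For a power law $|x|^{-\alpha}$ we reach an order which tends to infinity with $\alpha$. The freezing of the spins also survives periodic driving at any frequency.
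\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the long time dynamics of interacting quantum particles on a perfect lattice, at positive density and temperature. In 1984 Kagan \& Maksimov \cite{KM84} predicted that such a system can localize by itself. If the interaction has infinite range, the energy needed to move a particle depends on the positions of many others. In a typical configuration this energy behaves like a random potential, and a weak hopping term should be unable to overcome it. With the development of many-body localization, the question whether a translation invariant system can be localized has been much debated, see for instance \cite{DH14c,SSM15,YLCLM16}. For hard-core particles with an interaction of infinite range, freezing was observed numerically by Li, Deng \& Santos \cite{LDS21}.

The analogy with a random potential has a weak point. Resonant spots are rare, but they are present with positive density, and they may move because nothing ties them to a place. For this reason De Roeck \& Huveneers argued in \cite{DH14b,DH14c} that strict localization should fail. The property one can hope for is \emph{asymptotic localization}: relaxation is slower than any power of the small parameter. They proved it for bosons with on-site energy $N^q$, $q>2$, at high temperature \cite{DH14a}, and for classical chains of oscillators \cite{DH15}. Bols \& De Roeck then treated the Bose--Hubbard chain at large density \cite{BD18}.

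In all these theorems the state space of a site is infinite, and resonances are rare because a single site takes many different values. This resource is not available for spins or hard-core particles, which are the systems of \cite{KM84}. In fact, when the occupation numbers are bounded, there are models in which resonant spots travel through the whole lattice already at first order \cite{DH14b}. The prethermalization theorems \cite{ADHH17,DV19} apply to spins, but they preserve finitely many extensive quantities and do not prevent local relaxation. The construction of \cite{SHN24} protects special configurations. To our knowledge, no translation invariant model with finitely many states per site was known to have its typical configurations frozen to all orders, stably under local perturbations.

In this work we prove this property for explicit pair potentials. Let $\Lambda\subset\Z^d$ be a finite cube. The space $(\C^2)^{\otimes\Lambda}$ has the basis $|\sigma\rangle$, $\sigma\in\{\pm1\}^\Lambda$. We denote by $\sigma^A$ the configuration $\sigma$ flipped on the set $A$, and we define $Z_x|\sigma\rangle=\sigma_x|\sigma\rangle$ and $X_x|\sigma\rangle=|\sigma^{\{x\}}\rangle$. Consider, with either sign,
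\begin{equation}\label{ham}
H=H_0+gV,\qquad H_0=\pm\sum_{\{x,y\}\subset\Lambda}J(x-y)Z_xZ_y+\sum_{x\in\Lambda}\Phi_x,\qquad V=\sum_{x\in\Lambda}V_x .
\end{equation}
The first sum runs over pairs of distinct sites. The operators $\Phi_x$ and $V_x$ are self-adjoint and supported in the ball $B(x,\rho)=\{y\in\Z^d : |y-x|\leq\rho\}$, where $|\cdot|$ is the Euclidean norm. We assume that $\Phi_x$ is diagonal, $\|\Phi_x\|\leq b$ and $\|V_x\|\leq 1$. The numbers $\rho$ and $b$ are arbitrary, and one may take $\Phi_x=0$. The potential is
$$
J(z)=|z|^{-\alpha}e^{-\kappa|z|^\gamma},
$$
and we distinguish the screened case and the power law case:
\begin{align}
\tag{SC}\label{SC}&\kappa>0,\quad \alpha\geq0,\quad 0<\gamma\leq1,\quad\gamma<d;\\
\tag{PL}\label{PL}&\kappa=0,\quad \alpha>2d.
\end{align}
Thus \eqref{SC} contains the Yukawa potential $e^{-\kappa|z|}/|z|$ in dimension $d\geq2$. With $V_x=X_x$ we get the Ising model in a transverse field. If $V$ exchanges neighbouring spins we get a gas of hard-core bosons with hopping $g$ and occupation numbers $(1+Z_x)/2$.

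\medskip
In the case \eqref{SC} we obtain two kinds of results.

$\bullet$ {\bf Freezing of the spins} (Theorem \ref{thfreeze}). In the Gibbs state, $Z_x(t)-Z_x$ remains of size $g^c$ for $|t|\leq g^{-n}$, with $n$ arbitrary. At infinite temperature $V$ may also depend periodically on time. This gives a discrete time crystal without disorder whose lifetime exceeds every power of $1/g$ (Corollary \ref{cordtc}).

$\bullet$ {\bf Absence of diffusion to all orders} (Theorem \ref{thdiff}). If the particle number is conserved, then at infinite temperature and at any density the time-integrated current remains small over the same times.

\medskip
In the case \eqref{PL} we prove the same statements for a given $n$ provided that $\alpha\geq\alpha_0(n)$ (Theorem \ref{thpl}). The infinite range of $J$ is essential. With a finite range pair potential, a suitable translation invariant perturbation destroys the conclusion in time $O(1/g)$ (Appendix \ref{appfinite}).

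Let us state the limits of these results. They say nothing about infinite times at fixed $g$, in agreement with the scenario of \cite{DH14b}. For a fixed power law, such as the dipolar one of \cite{LDS21}, we do not obtain all orders. Moreover our thresholds on $g$ and $\alpha$ are not explicit.

We finally mention two recent works on related questions. McDonough, Lemm \& Lucas \cite{MLL25} prove non-perturbatively slow spreading of correlations under a non-resonance hypothesis of the kind provided by strong disorder. Here, on the contrary, arbitrarily accurate resonances occur near every site, for instance when a reversed spin moves inside a large polarized region. The effect of the dipolar tail on localization in lattice gases is investigated further in \cite{GAS26}.

\section{Statement of the results and strategy of the proof}

\subsection{Main results}

Set $\Nc=\sum_xZ_x$. For $\beta\geq0$ and $h\in\R$ we define
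$$
\omega(O)=\frac{\Tr\big(Oe^{-\beta H-h\Nc}\big)}{\Tr e^{-\beta H-h\Nc}},\qquad \|O\|_\omega=\omega(O^*O)^{1/2}.
$$
We always assume that $h=0$, unless every $V_x$ commutes with $\Nc$. When $\beta=0$ we allow $V_x=V_x(t)$ to be a measurable $T$-periodic function of time, for a given $T>0$. A time independent perturbation is regarded as periodic with $T=1$.

Let $U(t)$ be the propagator of $H$, and write $O(t)=U(t)^*OU(t)$ for a time independent observable $O$. In all cases $U(t)$ commutes with the density matrix of $\omega$, so that
\begin{equation}\label{inv}
\|U(t)^*OU(t)\|_\omega=\|O\|_\omega .
\end{equation}
We also have $\|O'O\|_\omega\leq\|O'\|\,\|O\|_\omega$.

The constants below may depend on $d,\rho,b,\beta,h,T$. They do not depend on $\Lambda$ or on the choice of the operators $\Phi_x$ and $V_x$.

\begin{theorem}[\eqref{SC} case]\label{thfreeze}
Let $J$ satisfy \eqref{SC}. There exists $c>0$ such that for all $n\geq1$ there exists $g_0>0$ with the following property. For all $0<g<g_0$ and all $x$ with $B(x,1/g)\subset\Lambda$,
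\begin{equation}\label{freeze}
\|Z_x(t)-Z_x\|_\omega\leq g^c\qquad\text{for all }|t|\leq g^{-n}.
\end{equation}
\end{theorem}

In particular the autocorrelation $\mathrm{Re}\,\omega(Z_x(t)Z_x)$ stays above $1-g^{2c}$. For $\beta=h=0$ we also get
$$
2^{-|\Lambda|}\sum_\sigma\big|\langle\sigma|Z_x(t)|\sigma\rangle-\sigma_x\big|^2\leq g^{2c}.
$$
So, starting from a typical configuration in a large cube, one can still read the initial value of most spins at time $g^{-n}$.

The second result concerns transport. Let $P=\sum_xx_1Z_x$. When $\Nc$ is conserved, $i[H,P]$ is the total current in the first direction and $P(t)-P$ is its time integral.

\begin{theorem}[\eqref{SC} case]\label{thdiff}
Let $J$ satisfy \eqref{SC}. Assume that the $V_x$ are time independent and commute with $\Nc$, and let $\beta=0$, $h\in\R$. There exists $c>0$ such that for all $n\geq1$ there exists $g_0>0$ such that, for $0<g<g_0$,
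\begin{equation}\label{diff}
\limsup_{|\Lambda|\to\infty}\ \sup_{|t|\leq g^{-n}}|\Lambda|^{-1/2}\|P(t)-P\|_\omega\leq g^c .
\end{equation}
\end{theorem}

The finite time Green--Kubo coefficient $\limsup_\Lambda(2t|\Lambda|)^{-1}\|P(t)-P\|_\omega^2$ is therefore at most $g^n$ at time $t=g^{-n}$. This is the form in which asymptotic localization is stated, for the energy current, in \cite{DH14a}.

\begin{theorem}[\eqref{PL} case]\label{thpl}
There exists $c>0$ such that for all $n\geq1$ there exists $\alpha_0$ with the following property. If $J(z)=|z|^{-\alpha}$ with $\alpha\geq\alpha_0$, then \eqref{freeze} and \eqref{diff} hold, under the other assumptions of Theorems \ref{thfreeze} and \ref{thdiff} respectively, for all $g<g_0(n,\alpha)$.
\end{theorem}

The usual mechanisms for a robust period doubling in driven spin systems are disorder \cite{EBN16} or an ordered state at low effective temperature \cite{EBN17}. The next statement needs neither.

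\begin{corollary}\label{cordtc}
Let $J$ satisfy \eqref{SC} and let $\beta=h=0$. Assume that $H_0$ commutes with $X=\prod_xX_x$, and set $U_F=XU(T)$. No symmetry is required of $V(t)$. There exists $c>0$ such that for all $n$, all $g$ small enough and all $x$ with $B(x,1/g)\subset\Lambda$,
$$
\|U_F^{-j}Z_xU_F^{j}-(-1)^jZ_x\|_\omega\leq g^c\qquad\text{for all integers }0\leq j\leq g^{-n}.
$$
\end{corollary}

These four statements are proved in Section \ref{dyn}.

\subsection{Sketch of proof}

We call a flip of a few spins resonant if it changes the classical energy by at most $\delta=g^{1/2}$, modulo the driving frequency. The proof has three steps.

\medskip
{\em (i)} We remove the non-resonant transitions up to a high order in $g$ (Section \ref{NF}). The small denominators are functions of the spins.

\medskip
{\em (ii)} To each site $x$ we attach the cluster of the sites around $x$ which can be flipped by successive resonant transitions. As long as it has a bounded number of points, this cluster is invariant under resonant transitions. The function equal to $\sigma_x$ if the cluster is empty, and to $0$ otherwise, is then almost conserved.

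\medskip
{\em (iii)} We show that a cluster with many points has probability at most $g^s$, with $s$ as large as we wish (Sections \ref{SD} and \ref{proba}).

\medskip
This general scheme is due to De Roeck \& Huveneers. We take from \cite{DH14a,DH14b,DH15,BD18} the resonant normal form, the notion of frozen site, the splitting of the current, and the principle that many independent resonances should be very unlikely.

The difficulty here is to prove this principle. A large cluster produces $K$ resonance conditions with $K$ large. However, they all involve the same two-valued spins, through translates of the same smooth potential. These translates are nearly linearly dependent. For $J(z)=e^{-|z|}$ in dimension one they are exactly dependent away from the flipped sites, and {\em (iii)} is false: a polarized interval of length $C\log(1/g)$ has polynomial probability, and a reversed spin moves resonantly in its middle part. This is why we assume $\gamma<d$.

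Our solution is to find about $\frac{K}{\log K}\log\frac1\delta$ sites whose spins can be recovered from the $K$ energy differences, known with precision $\delta$. The resonance conditions then prescribe all these spins. The sites are selected one at a time. Each new site must have an influence larger than the combined influence of the previous ones, but by a factor at most $3$. It matters that this factor is independent of $K$ and $\delta$, since even a factor $\log\frac1\delta$ would destroy the estimate. We obtain it by following a half-line along which the potential is locally almost polynomial.

\section{General setting}

\subsection{Scales}

We treat \eqref{SC} and \eqref{PL} together, and we fix $n$. In the case \eqref{PL} we set $\gamma=\frac12$, which does not change $J$. We also write $J(r)$ for the decreasing function $r^{-\alpha}e^{-\kappa r^\gamma}$. Let $\rho_0=|B(0,\rho)|$ and define
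$$
m=2n+4,\qquad a=\rho_0m,\qquad\delta=g^{1/2},
$$
$$
J(\ell)=\delta^{1/4},\qquad L=\ell^{16(n+3)},\qquad M=\ell L .
$$
All the statements below are made for $g$ small enough, so that $\ell$ is large. In the case \eqref{SC} we have $\log(1/g)\sim8\kappa\ell^\gamma$, and in the case \eqref{PL} we have $g^{n+3}=L^{-\alpha/2}$. In both cases it follows that
\begin{equation}\label{tail}
J(L)+\sum_{|z|>L}J(z)\leq g^{n+3}.
\end{equation}

We say that a number is \emph{fixed} if it depends only on $n,d,\rho,b,\beta,h,T$ and, in the case \eqref{SC}, on $J$. In the case \eqref{PL} a fixed number does not depend on $\alpha$, although the smallness of $g$ may. For all fixed $q,\varepsilon>0$ we have
\begin{equation}\label{scales}
M^q\leq g^{-\varepsilon},\qquad\text{and}\qquad J(\sqrt R)\geq M^qJ(R)\quad\text{for all }R\geq\ell^\varepsilon .
\end{equation}
This is clear in the case \eqref{SC}. In the case \eqref{PL} it holds for $\alpha$ large enough, because $g=\ell^{-8\alpha}$ and $J(\sqrt R)=R^{\alpha/2}J(R)$. We shall use \eqref{scales} for finitely many pairs $(q,\varepsilon)$, and this determines $\alpha_0$.

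We write $u\lesssim v$ if $u\leq M^qv$ for some fixed $q$. This notation absorbs all constants.

\subsection{Moves and resonances}

Let $E$ be obtained from $H_0$ by deleting the pairs with $|x-y|>L$. We identify diagonal operators with functions of $\sigma$, and we set $\nu=2\pi/T$.

\begin{definition}\label{defres}
A \emph{move} is a non-empty set $A\subset\Lambda$ with $|A|\leq a$ and $\diam A\leq3mL$. It is \emph{resonant at $\sigma$} if
$$
\dist\big(E(\sigma^A)-E(\sigma),\nu\Z\big)\leq\delta .
$$
A \emph{path from $\sigma$} is a finite sequence of moves, each of which is resonant at the configuration obtained from $\sigma$ by performing the previous ones.
\end{definition}

A move is resonant at $\sigma$ if and only if it is resonant at $\sigma^A$. As $L\geq2\rho$, this property depends only on the spins at distance at most $L$ from $A$.

\subsection{The law of the spins}

Let $\Pb(\sigma)=\omega(|\sigma\rangle\langle\sigma|)$. Apart from \eqref{inv}, the following lemma is all that Theorem \ref{thfreeze} requires of the state. For an event $\Ec$, we denote by $\Ec^{[r]}$ the set of configurations which differ from an element of $\Ec$ at no more than $r$ sites.

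\begin{lemma}\label{finiteenergy}
There exists a fixed $\lambda\in(0,1)$, independent of $n$, with the following properties. Let $B\subset\Lambda$ be contained in a ball of radius $5M$.
\begin{itemize}
\item[(i)] If $Y\subset B$ then, conditionally on the spins in $B\setminus Y$, each configuration on $Y$ has probability at most $e^{-\lambda|Y|}$.
\item[(ii)] If $\Ec$ depends only on the spins in $B$ and $r$ is fixed, then $\Pb(\Ec^{[r]})\lesssim\Pb(\Ec)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\beta H+h\Nc=H'+\beta g\sum'V_z$, where the sum runs over the at most $\rho_0|B|$ sites $z$ with $B(z,\rho)\cap B\neq\emptyset$. For $\tau\in\{\pm1\}^B$, the projection $\one_\tau$ on the configurations equal to $\tau$ on $B$ commutes with $H'$. Set $p(\tau)=\Tr(\one_\tau e^{-H'})$. For $y\in B$ we have
$$
\|X_yH'X_y-H'\|\leq2\beta\Big(\sum_{z\neq0}J(z)+\rho_0b\Big)+2|h|\leq b',
$$
with $b'$ fixed and independent of $n$. (In the case \eqref{PL}, bound $J(z)$ by $|z|^{-2d}$.) The min-max principle in the range of $\one_\tau$ gives $p(\tau^{\{y\}})\leq e^{b'}p(\tau)$.

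We expand $\Tr(\one_\tau e^{-\beta H-h\Nc})$ by Duhamel's formula and insert projections. The term of order $r\geq1$ is $(-\beta g)^r$ times the integral, over the simplex $s_j\geq0$, $\sum s_j=1$, of a sum of traces
$$
\Tr\big(\one_{\tau_0}e^{-s_0H'}V_{z_1}\one_{\tau_1}e^{-s_1H'}\cdots V_{z_r}\one_{\tau_r}e^{-s_rH'}\big),\qquad\tau_0=\tau_r=\tau .
$$
Here $\tau_j$ differs from $\tau_{j-1}$ only in $B(z_j,\rho)$, so there are at most $(\rho_0|B|2^{\rho_0})^r$ traces. By H\"older's inequality for Schatten norms, each one is bounded by $\prod_jp(\tau_j)^{s_j}\leq e^{b'\rho_0r}p(\tau)$. Since $g|B|\to0$ by \eqref{scales}, the terms of order $r\geq1$ add up to at most $p(\tau)/2$ in absolute value.

It follows that the marginal of $\Pb$ on $B$ changes by a factor at most $C_0=3e^{b'}$ when one spin is flipped. This gives (ii), by summing over the sets of at most $r$ sites of $B$. It also shows that each value of a spin has probability at most $C_0/(1+C_0)=:e^{-\lambda}$, given all the other spins in $B$. By averaging, the same is true given any subset of them, and (i) follows from the chain rule.
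\end{proof}

\section{Small denominators}\label{SD}

This section is deterministic. It describes how the spins outside a finite set $\Gamma$ act on the energy differences of moves contained in $\Gamma$.

\subsection{Combinations of translates of the potential}

The first lemma says that cancellations between a bounded number of translates of $J$ cost at most a power of the distance.

\begin{lemma}\label{nocancel}
Let $k$ be fixed. There exist fixed integers $D,p\geq1$ with the following property. Let $(z_i)$ be a family of at most $k$ distinct points of $\Z^d$ with $2dD(1+\alpha)\leq|z_i|\leq r$. Then for all real numbers $\xi_i$,
$$
\max_{u\in\{0,\dots,D\}^d}\Big|\sum_i\xi_iJ(z_i+u)\Big|\geq r^{-p}\max_i|\xi_i|J(z_i).
$$
\end{lemma}

The proof is given in Appendix \ref{appcancel}. The next lemma is the central one: it replaces this polynomial loss by the factor $3$.

\begin{lemma}\label{level}
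Let $k$ be fixed, and let $\Gamma\subset\Z^d$ satisfy $|\Gamma|\leq k$ and $\diam\Gamma\leq2M$. Let $\Xi\subset\R^\Gamma$ be a compact set such that
$$
\delta^{-1/2}\leq\max_{\xi\in\Xi}|\xi|_\infty\leq\delta^{-1}.
$$
For $y\notin\Gamma$ set
$$
\varphi(y)=\max_{\xi\in\Xi}\Big|\sum_{x\in\Gamma}\xi_xJ(y-x)\Big| .
$$
Then there exists $y\in\Z^d$ such that $2\rho<\dist(y,\Gamma)\leq L$ and $1<\varphi(y)\leq3$.
\end{lemma}

\begin{proof}
Set $\theta=(1-\gamma)/40$ if $\gamma<1$, and $\theta=1/40$ if $\gamma=1$. Let $w_x=\max_{\xi\in\Xi}|\xi_x|$.

\medskip
\noindent{\bf First step: choice of a scale.}
For $0\leq j\leq k$, let
$$
R_j=\ell^{\theta^j},\qquad\Gamma_j=\Big\{x\in\Gamma : w_xJ(R_j)>\frac1{10k}\Big\}.
$$
These sets increase with $j$, and $\Gamma_0\neq\emptyset$ because $\delta^{-1/2}J(\ell)\geq1$. Hence $\Gamma_j=\Gamma_{j+1}$ for some $j<k$. We set $R=R_j$ and $\Gamma'=\Gamma_j$. Note that $M$ is bounded by a fixed power of $R$.

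Let $\varphi'$ be defined as $\varphi$, with the sum restricted to $\Gamma'$. We call $y$ \emph{clear} if $\dist(y,\Gamma)\geq R^\theta$. Since $R^\theta=R_{j+1}$ and $\Gamma'=\Gamma_{j+1}$,
\begin{equation}\label{clear}
|\varphi(y)-\varphi'(y)|\leq\tfrac1{10}\qquad\text{if $y$ is clear.}
\end{equation}

\medskip
\noindent{\bf Second step: a point where $\varphi'$ is large.}
Let $Q=M^{p+1}$, with $p$ given by Lemma \ref{nocancel}. For $x\in\Gamma'$ we have $w_xJ(\sqrt R)\geq Q$ by \eqref{scales}, and $w_xJ(L)<1$ by \eqref{tail}. So there exists $r_x\in[\sqrt R,L]$ with $w_xJ(r_x)=Q$.

Choose $x^*\in\Gamma'$ maximizing $x_d+r_x$, and let $\mathbb H=\{y\in\R^d : y_d\geq x^*_d+r_{x^*}\}$. Then
\begin{equation}\label{half}
y_d-x_d\geq r_x\quad\text{and}\quad w_xJ(y-x)\leq Q\qquad\text{for }y\in\mathbb H,\ x\in\Gamma'.
\end{equation}
The lattice point $y^*=x^*+\lceil r_{x^*}\rceil e_d$ belongs to $\mathbb H$. It satisfies $w_{x^*}J(y^*-x^*)\geq e^{-\kappa}Q/2$, and $\sqrt R\leq|y^*-x|\leq4M$ for all $x\in\Gamma'$. We apply Lemma \ref{nocancel} to the points $y^*-x$, $x\in\Gamma'$, and to an element $\xi\in\Xi$ with $|\xi_{x^*}|=w_{x^*}$. We obtain a lattice point $y^0\in y^*+\{0,\dots,D\}^d\subset\mathbb H$ such that
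\begin{equation}\label{start}
\varphi'(y^0)\geq(4M)^{-p}e^{-\kappa}Q/2\geq10 .
\end{equation}
The half-line $y(t)=y^0+te_1$, $t\geq0$, stays in $\mathbb H$. It is parallel to the boundary of $\mathbb H$ when $d\geq2$.

\medskip
\noindent{\bf Third step: polynomial approximation.}
For $x\in\Gamma'$ let $f_x(t)=w_xJ(y(t)-x)$. We claim that there is a fixed integer $N$ such that, on every interval $I=[t_0,t_0+R^{2\theta}]$ with $t_0\geq0$, the function $f_x$ is within $1/(10k)$ of a polynomial of degree at most $N$.

Let $r=|y(t_0)-x|\geq\sqrt R$, and let $u$ be the first coordinate of $y(t_0)-x$. With $\varepsilon(\zeta)=(2u\zeta+\zeta^2)/r^2$ we have
$$
f_x(t_0+\zeta)=f_x(t_0)\,(1+\varepsilon)^{-\alpha/2}\exp\Big(-\kappa r^\gamma\big((1+\varepsilon)^{\gamma/2}-1\big)\Big).
$$
On the complex disc $|\zeta|\leq R^{4\theta}$ we have $|\varepsilon|\leq3R^{4\theta}/r$, which tends to $0$ with $g$. So this expression is holomorphic there, and by \eqref{half} it is bounded by $2Q\exp(\kappa r^\gamma|\varepsilon|)$. There are three cases.

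\begin{itemize}
\item If $\gamma<1$, then $r^\gamma|\varepsilon|\leq3R^{4\theta-(1-\gamma)/2}\leq3$. By Cauchy's estimates, the Taylor polynomial of degree $N$ approximates $f_x$ on $I$ with an error at most $4Qe^{3\kappa}R^{-2\theta(N+1)}$. As $Q$ is bounded by a fixed power of $R$, a fixed $N$ is sufficient.
\item If $\gamma=1$ and $|u|\leq rR^{-4\theta}$, then $r|\varepsilon|\leq2+R^{8\theta}/r\leq3$, and we conclude in the same way.
\item If $\gamma=1$ and $|u|>rR^{-4\theta}=rR^{-1/10}$, we use that $d\geq2$ and $\kappa>0$. By \eqref{half},
$$
r_x\leq\sqrt{r^2-u^2}\leq r-\tfrac12rR^{-1/5}\leq r-\tfrac12R^{3/10}.
$$
Therefore $|y(t)-x|\geq r_x+R^{1/4}$ on $I$. Hence $f_x\leq Qe^{-\kappa R^{1/4}}$ on $I$, and the zero polynomial is suitable.
\end{itemize}

\medskip
\noindent{\bf Fourth step: the last point above the level $1$.}
Let $t_0\geq0$ be an integer. We show that
\begin{equation}\label{back}
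\begin{gathered}
\text{if $\varphi(y(t))\leq1$ for all integers $t>t_0$ such that $y(t)$ is clear,}\\
\text{then $\varphi'(y(t_0))\leq\tfrac52$.}
\end{gathered}
\end{equation}
Let $I'$ be the set of these integers which lie in $I$. The half-line contains at most $k(2R^\theta+1)$ lattice points which are not clear. So every point of $I$ is within $3kR^\theta$ of $I'$. For a polynomial $\psi$ of degree at most $N$, Markov's inequality gives $\max_I|\psi'|\leq2N^2R^{-2\theta}\max_I|\psi|$. Since $6kN^2R^{-\theta}\leq\frac12$, we deduce that $\max_I|\psi|\leq2\max_{I'}|\psi|$.

Now let $\xi\in\Xi$. By the third step, $\sum_{x\in\Gamma'}\xi_xJ(y(t)-x)$ is within $\frac1{10}$ of such a polynomial $\psi$ on $I$. By \eqref{clear} and the hypothesis of \eqref{back}, $|\psi|\leq\frac{12}{10}$ on $I'$. Thus $|\psi(t_0)|\leq\frac{24}{10}$, which proves \eqref{back}.

By \eqref{start}, the hypothesis of \eqref{back} fails for $t_0=0$. So there are integers $t>0$ such that $y(t)$ is clear and $\varphi(y(t))>1$. As $\varphi$ tends to $0$ at infinity, there is a largest one, which we take as $t_0$. By \eqref{back} and \eqref{clear}, the point $y=y(t_0)$ satisfies $1<\varphi(y)\leq3$. Finally $\dist(y,\Gamma)\geq R^\theta>2\rho$, and $\dist(y,\Gamma)\leq L$ because $k\delta^{-1}J(L)<1$.
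\end{proof}

\subsection{Separating sets}

We now construct an approximate version of a dissociated set, a notion familiar from Littlewood--Offord theory (see \cite{TV09}).

\begin{proposition}\label{separ}
Let $k$ and $\Gamma$ be as in Lemma \ref{level}, and let $\mu_1,\dots,\mu_K\in\{0,\pm1\}^\Gamma$ be linearly independent. For $y\notin\Gamma$ set
$$
v_y=\Big(\sum_{x\in\Gamma}\mu_i(x)J(y-x)\Big)_{1\leq i\leq K}\in\R^K .
$$
There exists a set $Y\subset\{y\in\Z^d : 2\rho<\dist(y,\Gamma)\leq L\}$ such that
$$
|Y|\geq\frac{K\log(1/\delta)}{3\log(3K+1)}
$$
and
$$
\Big|\sum_{y\in Y}\varepsilon_yv_y\Big|_\infty>\delta\qquad\text{for all }\varepsilon\in\{0,\pm1\}^Y\setminus\{0\}.
$$
\end{proposition}

\begin{proof}
We construct sites $y_1,y_2,\dots$ and symmetric convex bodies
$$
\Kc_0=[-\delta,\delta]^K,\qquad\Kc_j=\Kc_{j-1}+[-v_{y_j},v_{y_j}].
$$
We stop as soon as $\Kc_j$ contains the cube $[-\delta^{2/3},\delta^{2/3}]^K$.

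Assume that $\Kc_{j-1}$ does not contain this cube. Its polar body $\Kc_{j-1}^\circ$ then contains a vector with $|\eta|_1>\delta^{-2/3}$, whereas all its elements satisfy $|\eta|_1\leq\delta^{-1}$. There are finitely many possible matrices $(\mu_i(x))$, so for some $c_k>0$,
$$
c_k|\eta|_1\leq\Big|\sum_i\eta_i\mu_i\Big|_\infty\leq|\eta|_1 .
$$
Hence Lemma \ref{level} applies to $\Xi=\{\sum_i\eta_i\mu_i : \eta\in\Kc_{j-1}^\circ\}$. For this choice, $\varphi(y)$ is the norm of $v_y$ associated with the unit ball $\Kc_{j-1}$. We obtain a site $y_j$ with $2\rho<\dist(y_j,\Gamma)\leq L$ and
\begin{equation}\label{greedy}
v_{y_j}\in3\Kc_{j-1}\setminus\Kc_{j-1}.
\end{equation}
The sites $y_j$ are distinct by \eqref{greedy}, so the process stops. Let $Y$ be the set of selected sites.

Suppose that $|\sum\varepsilon_yv_y|_\infty\leq\delta$, and that $y_j$ is the last site with a non-zero coefficient. Then $v_{y_j}\in\Kc_{j-1}$, which contradicts \eqref{greedy}. This proves the second assertion.

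To estimate $|Y|$, write $v=v_{y_j}$, and let $\Sigma$ be the $(K-1)$-dimensional volume of the projection of $\Kc_{j-1}$ on $v^\perp$. Then $\vol\Kc_j=\vol\Kc_{j-1}+2|v|\Sigma$. The length of the chords of $\Kc_{j-1}$ parallel to $v$ is a concave function on this projection, and it is at least $\frac23|v|$ at the origin. Comparing with a cone, we get $\vol\Kc_{j-1}\geq\frac{2}{3K}|v|\Sigma$. So each step multiplies the volume by at most $3K+1$. Altogether the volume is multiplied by at least $\delta^{-K/3}$, and the bound on $|Y|$ follows.
\end{proof}

\section{Probability estimates}\label{proba}

\subsection{Multiple resonances}

For $K\geq1$ we set
$$
s_K=\frac{\lambda K}{6\log(3K+1)},
$$
which tends to infinity with $K$.

\begin{proposition}\label{multi}
Let $K$ be fixed and assume that $B(x,2M)\subset\Lambda$. Let $A_1,\dots,A_K\subset B(x,M)$ be moves, none of which is contained in the union of the previous ones. Let $\Gamma=\bigcup_iA_i$ and $\tau_1,\dots,\tau_K\in\{\pm1\}^\Gamma$. Denote by $\sigma_{(i)}$ the configuration equal to $\tau_i$ on $\Gamma$ and to $\sigma$ elsewhere. Then
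$$
\Pb\big(A_i\text{ is resonant at }\sigma_{(i)}\text{ for all }i\big)\lesssim g^{s_K}.
$$
\end{proposition}

\begin{proof}
The vectors $\mu_i=\tau_i\one_{A_i}$ are linearly independent, because each support contains a new site. Let $Y\subset B(x,2M)$ be given by Proposition \ref{separ} with $k=Ka$. Let $\Delta(\sigma)\in\R^K$ be the vector of the differences $E(\sigma_{(i)}^{A_i})-E(\sigma_{(i)})$. It depends only on the spins in $B(x,2M)$.

No term $\Phi_z$ involves both $Y$ and $\Gamma$. So, as a function of the spins in $Y$,
$$
\Delta_i(\sigma)=\text{const}\mp2\sum_{y\in Y}\sigma_y\sum_{z\in\Gamma,\ |y-z|\leq L}\mu_i(z)J(y-z).
$$
Let $\sigma\neq\sigma'$ coincide outside $Y$, and set $\varepsilon=(\sigma-\sigma')/2$. By \eqref{tail},
$$
|\Delta(\sigma)-\Delta(\sigma')|_\infty\geq4\Big|\sum_{y\in Y}\varepsilon_yv_y\Big|_\infty-4ag^{n+3}>2\delta .
$$
The event under study requires $\Delta(\sigma)$ to be within $\delta$, in the supremum norm, of a point of $\nu\Z^K$. As $\Delta$ is bounded independently of $g$, only boundedly many such points are concerned. Given the spins outside $Y$, each of them allows at most one configuration on $Y$. By Lemma \ref{finiteenergy}(i), the probability is $\lesssim e^{-\lambda|Y|}\leq g^{s_K}$.
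\end{proof}

From now on, $K$ is a fixed integer such that $s_K\geq2n+6$.

\subsection{Resonant clusters}

\begin{definition}
A set $C\subset\Lambda$ is \emph{$\sigma$-active} if the following two conditions hold:
\begin{itemize}
\item any two points of $C$ are joined by a chain in $C$ with steps of length at most $3mL$;
\item each point of $C$ belongs to a move of some path from $\sigma$ all of whose moves are contained in $C$.
\end{itemize}
The \emph{cluster} $\Cc_x(\sigma)$ is the union of the $\sigma$-active sets which contain $x$ and are contained in $B(x,M)$. We set $\Bc_x=\{\sigma : |\Cc_x(\sigma)|>Ka\}$.
\end{definition}

The cluster is either empty or $\sigma$-active, and it depends only on the spins in $B(x,2M)$. A move which is resonant at $\sigma$ is $\sigma$-active. If $\sigma\notin\Bc_x$, then
\begin{equation}\label{small}
\diam\Cc_x(\sigma)\leq3mKaL\leq M/2 .
\end{equation}

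\begin{lemma}\label{rare}
If $B(x,2M)\subset\Lambda$, then $\Pb(\Cc_x\neq\emptyset)\lesssim g^{s_1}$ and $\Pb(\Bc_x)\lesssim g^{2n+6}$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Bc_x$. We choose moves $A_1,\dots,A_K\subset\Cc_x(\sigma)$ by induction. The union $\Gamma_{i-1}$ of the first $i-1$ moves has fewer than $Ka$ points. So there is a path from $\sigma$ inside $\Cc_x(\sigma)$ having a move which is not contained in $\Gamma_{i-1}$. Let $A_i$ be the first such move of this path. It is resonant at a configuration which coincides with $\sigma$ outside $\Gamma_{i-1}$.

Hence $\sigma$ belongs to one of the events of Proposition \ref{multi}. The number of choices of $(A_i,\tau_i)_{i\leq K}$ is $\lesssim1$, which gives the second bound. If $\Cc_x(\sigma)\neq\emptyset$, some move in $B(x,M)$ is resonant at $\sigma$, and the first bound follows from Proposition \ref{multi} with a single move.
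\end{proof}

The next lemma expresses that small clusters cannot move.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(i)] Let $A$ be resonant at $\sigma$, with $\sigma,\sigma^A\notin\Bc_x$. Then $\Cc_x(\sigma^A)=\Cc_x(\sigma)$. Moreover, either $A\subset\Cc_x(\sigma)$ or $\dist(A,\Cc_x(\sigma))>L$.
\item[(ii)] If $\sigma\notin\Bc_x\cup\Bc_y$ and $y\in\Cc_x(\sigma)$, then $\Cc_y(\sigma)=\Cc_x(\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By symmetry between $\sigma$ and $\sigma^A$, it is enough to prove the alternative and the inclusion $\Cc_x(\sigma)\subset\Cc_x(\sigma^A)$. We may assume that $C=\Cc_x(\sigma)$ is not empty.

If $\dist(A,C)\leq L$, then $C\cup A$ is $\sigma$-active, and it lies in $B(x,M)$ by \eqref{small}. So $A\subset C$. By adding the move $A$ at the beginning of each path, we see that $C$ is $\sigma^A$-active. If $\dist(A,C)>L$, the paths inside $C$ from $\sigma$ and from $\sigma^A$ are the same, and $C$ is again $\sigma^A$-active.

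(ii) By \eqref{small}, $\Cc_x(\sigma)$ is an active set which contains $y$ and lies in $B(y,M)$. Thus $\Cc_x(\sigma)\subset\Cc_y(\sigma)$. In particular $x\in\Cc_y(\sigma)$, and we can exchange the roles of $x$ and $y$.
\end{proof}

\section{Resonant normal form}\label{NF}

\subsection{A class of local operators}

In this section operators are bounded measurable $T$-periodic functions of $t$, and all bounds are uniform in $t$.

\begin{definition}
An operator has \emph{core} $C\subset\Lambda$ if it is supported within distance $L$ of $C$ and commutes with $Z_y$ for all $y\notin C$. An \emph{interaction of order $j$} is a sum $W=\sum_CW_C$, where $W_C$ has core $C$, and $C$ runs over the non-empty sets with
$$
|C|\leq\rho_0j,\qquad\diam C\leq(3j-2)L .
$$
We set $|W|=\sup_C\|W_C\|$.
\end{definition}

The perturbation $V$ is an interaction of order $1$ with $|V|\lesssim1$. The commutator of two operators with cores $C$ and $C'$ has core $C\cup C'$, and it vanishes if $\dist(C,C')>2L$. Therefore, if $W$ and $W'$ have fixed orders $j$ and $j'$, then
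\begin{equation}\label{bracket}
[W,W']\text{ has order }j+j'\qquad\text{and}\qquad|[W,W']|\lesssim|W|\,|W'| .
\end{equation}

\subsection{Homological equation}

Let $\Dc O=\partial_tO+i[E,O]$. We invert $\Dc$ away from the resonances by a time average with a band-limited weight, in the spirit of \cite{HW05}.

\begin{lemma}\label{homo}
Let $W$ be an interaction of order $j\leq m$. There exist interactions $S$ and $G$ of order $j$, with $S$ Lipschitz in $t$, such that
$$
\Dc S=W-G,\qquad|S|\lesssim\delta^{-1}|W|,\qquad|G|\lesssim|W| .
$$
Moreover $\langle\sigma'|G_C|\sigma\rangle=0$, unless $\sigma'=\sigma$ or $\sigma'=\sigma^A$ for a move $A\subset C$ which is resonant at $\sigma$.
\end{lemma}

\begin{proof}
Let $f$ be a real Schwartz function with $\int f=1$, such that $\hat f(\xi)=\int f(s)e^{-is\xi}\dd s$ is supported in $[-1,1]$. Set $f_\delta(s)=\delta f(\delta s)$ and $(\Theta_sO)(t)=e^{isE}O(t+s)e^{-isE}$. We define
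$$
G_C=\int_\R f_\delta(s)\,\Theta_sW_C\,\dd s,\qquad S_C=-\int_\R f_\delta(s)\int_0^s\Theta_uW_C\,\dd u\,\dd s .
$$
The terms of $E$ commute with each other, and those whose support does not meet $C$ commute with $W_C$. So $G_C$ and $S_C$ have core $C$. The bounds are immediate, and the equation follows from $\Dc\int_0^s\Theta_uO\,\dd u=\Theta_sO-O$.

Let $w(t)=\langle\sigma'|W_C(t)|\sigma\rangle$ and $\Delta=E(\sigma')-E(\sigma)$. Then
$$
\langle\sigma'|G_C(t)|\sigma\rangle=\int_0^Tw(t+s)\sum_{l\in\Z}f_\delta(s+lT)e^{i(s+lT)\Delta}\,\dd s .
$$
The Fourier coefficients of the last sum are the numbers $T^{-1}\hat f((l\nu-\Delta)/\delta)$, $l\in\Z$. They all vanish if $\dist(\Delta,\nu\Z)>\delta$. Finally, $w=0$ unless $\sigma'=\sigma^A$ with $A\subset C$, and every non-empty subset of $C$ is a move.
\end{proof}

If the $W_C$ are time independent and commute with $\Nc$, these formulas show that the same is true of $S_C$ and $G_C$.

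\subsection{Dressed observables}

\begin{proposition}\label{normalform}
There exist interactions $S_j$ and $G_j$ of order $j$, for $1\leq j\leq m$, with $|S_j|\lesssim\delta^{-j}$ and $|G_j|\lesssim\delta^{1-j}$, such that $G_j$ has the last property of Lemma \ref{homo} and the following holds. Define the linear maps $\Tc_j$ by the formal expansion
$$
e^{-i\ad S}=\sum_{j\geq0}\zeta^j\Tc_j,\qquad S=\sum_{j=1}^m\zeta^jS_j .
$$
If $F$ is diagonal and time independent, then $\widetilde F=\sum_{j=0}^mg^j\Tc_jF$ satisfies
\begin{equation}\label{deriv}
\partial_t\widetilde F+i[E+gV,\widetilde F]=i\sum_{\substack{j\geq1,\ j'\geq0\\ j+j'\leq m}}g^{j+j'}\Tc_{j'}[G_j,F]+ig^{m+1}[V,\Tc_mF].
\end{equation}
\end{proposition}

\begin{proof}
Since $\Dc$ is a derivation, we have the identity of formal series in $\zeta$
\begin{equation}\label{conj}
e^{i\ad S}(\Dc+i\zeta\ad V)e^{-i\ad S}=\Dc+i\ad(W-\Dc S),
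\end{equation}
where
$$
W=\zeta e^{i\ad S}V-\sum_{r\geq1}\frac{(i\ad S)^r}{(r+1)!}\Dc S .
$$
The coefficient $W_j$ of $\zeta^j$ in $W$ involves only $S_1,\dots,S_{j-1}$. We define $S_j$ and $G_j$ successively, by applying Lemma \ref{homo} to $W_j$. By \eqref{bracket} and induction, $W_j$ has order $j$ and $|W_j|\lesssim\delta^{1-j}$. The same bound then holds for $G_j$ and for $\Dc S_j=W_j-G_j$, and $|S_j|\lesssim\delta^{-j}$.

As $\Dc F=0$, the identity \eqref{conj} gives
$$
(\Dc+i\zeta\ad V)e^{-i\ad S}F=ie^{-i\ad S}\sum_{j=1}^m\zeta^j[G_j,F]\qquad\text{modulo }\zeta^{m+1}.
$$
We keep the terms of degree at most $m$ and set $\zeta=g$. This yields \eqref{deriv}.
\end{proof}

\begin{lemma}\label{dress}
Let $0\leq j\leq m$, and let $O$ be supported in $B(x,r)$ with $r\leq5M$. Then $\Tc_jO$ is supported in $B(x,r+3mL)$, and $g^j\|\Tc_jO\|\lesssim\delta^j\|O\|$. If moreover $O=O\one_\Ec$ for some event $\Ec$, then
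$$
g^j\|\Tc_jO\|_\omega\lesssim\delta^j\|O\|\,\Pb(\Ec^{[a]})^{1/2}.
$$
\end{lemma}

\begin{proof}
The operator $\Tc_jO$ is a combination of iterated commutators of $O$ with operators $S_{j_1,C_1},\dots,S_{j_l,C_l}$, where $j_1+\dots+j_l=j$. The support of $S_{j_i,C_i}$ has diameter at most $3j_iL$. So in a non-zero commutator all these supports lie in $B(x,r+3jL)$.

Expanding the commutators, we write $\Tc_jO$ as a sum of $\lesssim1$ terms $O'OO''$, where $\|O'\|\,\|O''\|\lesssim\delta^{-j}$ and $O''$ changes at most $a$ spins. The last property gives $\one_\Ec O''=\one_\Ec O''\one_{\Ec^{[a]}}$. Both bounds follow, since $g/\delta=\delta$.
\end{proof}

\section{Dynamical consequences}\label{dyn}

We take $c=s_1/3$, which depends neither on $n$ nor, in the case \eqref{PL}, on $\alpha$. The two proofs below are valid in both cases, so they also establish Theorem \ref{thpl}.

\subsection{Freezing of the spins}

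\begin{proof}[Proof of Theorem \ref{thfreeze}]
By \eqref{scales} we have $B(x,2M)\subset\Lambda$. We apply Proposition \ref{normalform} to
$$
F(\sigma)=\sigma_x\one_{\Cc_x(\sigma)=\emptyset},
$$
which is supported in $B(x,2M)$. By Lemmas \ref{rare} and \ref{dress}, at all times,
\begin{equation}\label{close}
\|\widetilde F-Z_x\|_\omega\lesssim\delta+g^{s_1/2}\lesssim g^{s_1/2}.
\end{equation}

Let $A$ be resonant at $\sigma$, with $\sigma\notin\Bc_x^{[a]}$. By Lemma \ref{rigid}(i), $\Cc_x(\sigma^A)=\Cc_x(\sigma)$. If this set is empty then $x\notin A$, because $A$ is active. In all cases $F(\sigma^A)=F(\sigma)$. The last property of Lemma \ref{homo} therefore gives
$$
[G_j,F]=[G_j,F]\one_{\Bc_x^{[a]}} .
$$
This operator is supported in $B(x,3M)$ and has norm $\lesssim\delta^{1-j}$. By Lemmas \ref{dress}, \ref{finiteenergy}(ii) and \ref{rare}, the $\omega$-norm of the sum in \eqref{deriv} is
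$$
\lesssim\Pb(\Bc_x^{[2a]})^{1/2}\lesssim g^{n+3}.
$$
The last term of \eqref{deriv} has norm $\lesssim g\delta^m=g^{n+3}$. Moreover $\widetilde F$ is supported in $B(x,3M)$ and has norm $\lesssim1$, so \eqref{tail} gives $\|[H_0-E,\widetilde F]\|\lesssim g^{n+3}$. Altogether,
$$
\big\|\partial_t\widetilde F+i[H,\widetilde F]\big\|_\omega\lesssim g^{n+3}.
$$
We integrate the time derivative of $U^*\widetilde FU$, and we use \eqref{inv} and \eqref{close}. This gives
$$
\|Z_x(t)-Z_x\|_\omega\lesssim g^{s_1/2}+|t|g^{n+3},
$$
and \eqref{freeze} follows from \eqref{scales}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordtc}]
Let $V'$ be the $2T$-periodic perturbation equal to $V(t)$ on $[0,T)$ and to $XV(t)X$ on $[T,2T)$. Let $U'$ be the propagator of $H_0+gV'$. Since $X$ commutes with $H_0$ and $X^2=1$, we have $U_F^j=X^jU'(jT)$. Hence
$$
U_F^{-j}Z_xU_F^j=(-1)^jU'(jT)^*Z_xU'(jT),
$$
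and it remains to apply Theorem \ref{thfreeze} to $V'$ with the order $n+1$.
\end{proof}

\subsection{Absence of diffusion}

\begin{proof}[Proof of Theorem \ref{thdiff}]
All the operators $S_{j,C}$ and $G_{j,C}$ are now time independent and commute with $\Nc$. We may thus add the condition $\sum_{y\in A}\sigma_y=0$ to the definition of a resonant move. This condition is local and symmetric between $\sigma$ and $\sigma^A$, so the proofs of Lemmas \ref{rare} and \ref{rigid} are unchanged.

If $O$ has core $C$ and commutes with $\Nc$, then for any $z\in C$,
\begin{equation}\label{dipole}
[O,P]=\Big[O,\sum_{y\in C}(y_1-z_1)Z_y\Big].
\end{equation}
Consequently, for $1\leq j\leq m$, $\Tc_jP$ is an interaction of order $j$ with $|\Tc_jP|\lesssim\delta^{-j}$.

\medskip
\noindent{\bf First step: a corrected dipole moment.}
Set $O_x(\sigma)=0$ if $\Cc_x(\sigma)=\emptyset$, and otherwise
$$
O_x(\sigma)=\frac{P(\sigma)-\min_\tau P(\tau)}{|\Cc_x(\sigma)|}.
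$$
Here $\tau$ runs over the final configurations of the paths from $\sigma$ inside $\Cc_x(\sigma)$, including the empty path. These paths conserve $\Nc$, so $0\leq O_x\leq2M$. Moreover $O_x$ is supported in $B(x,2M)$. We define
$$
F=P-\sum_{x\in\Lambda}O_x,\qquad\Ec_z=\bigcup_{x\in B(z,3M)\cap\Lambda}\Bc_x .
$$

Let $A\subset B(z,M)$ be resonant at $\sigma$, with $\sigma\notin\Ec_z^{[a]}$. We claim that $F(\sigma^A)=F(\sigma)$. Choose $y\in A$, so that $A\subset\Cc_y(\sigma)\subset B(z,2M)$. There are three kinds of sites $x$.
\begin{itemize}
\item If $x\notin B(z,3M)$, then $O_x$ does not depend on the spins in $A$.
\item If $x\in\Cc_y(\sigma)$, Lemma \ref{rigid} gives $\Cc_x(\sigma^A)=\Cc_x(\sigma)=\Cc_y(\sigma)$. The same configurations $\tau$ are reached from $\sigma$ and from $\sigma^A$. So $O_x$ increases by $(P(\sigma^A)-P(\sigma))/|\Cc_y(\sigma)|$.
\item If $x\in B(z,3M)\setminus\Cc_y(\sigma)$, then $y\notin\Cc_x(\sigma)$ by Lemma \ref{rigid}(ii). By Lemma \ref{rigid}(i), the cluster of $x$ is unchanged and is at distance more than $L$ from $A$. So $O_x$ is unchanged.
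\end{itemize}
Summing over $x$ proves the claim.

Now let $C$ be a core of $G_j$ and let $z\in C$. By \eqref{dipole} and the claim, $[G_{j,C},F]$ is supported in $B(z,5M)$, has norm $\lesssim\delta^{1-j}$, and satisfies
\begin{equation}\label{GF}
[G_{j,C},F]=[G_{j,C},F]\one_{\Ec_z^{[a]}} .
\end{equation}

\medskip
\noindent{\bf Second step: splitting of the current.}
We attach each core to one of its points, and the terms $\Tc_jO_x$ and $[V,\Tc_mO_x]$ to $x$. The definition of $\widetilde F$ and \eqref{deriv} then give
$$
P-\widetilde F=\sum_{z\in\Lambda}u_z,\qquad i[E+gV,\widetilde F]=\sum_{z\in\Lambda}r_z,
$$
where $u_z$ and $r_z$ are supported in $B(z,6M)$ and have norm $\lesssim1$. By Lemma \ref{dress}, $\|u_z-O_z\|\lesssim\delta$. If $B(z,5M)\subset\Lambda$, we deduce from \eqref{GF} and Lemmas \ref{dress}, \ref{finiteenergy}(ii) and \ref{rare} that
\begin{equation}\label{ur}
\|u_z\|_\omega\lesssim g^{s_1/2},\qquad\|r_z\|_\omega\lesssim\Pb(\Ec_z^{[2a]})^{1/2}+g\delta^m\lesssim g^{n+3}.
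\end{equation}
At fixed $g$, the number of remaining sites $z$ is $o(|\Lambda|)$.

\medskip
\noindent{\bf Third step: summation.}
Let $\|O\|_0=\|O-\omega(O)\|_\omega$. As $\beta=0$, the state $\omega$ is a product state, and operators with disjoint supports are uncorrelated. Hence, if the support of each $o_z$ meets $\lesssim1$ of the other supports,
\begin{equation}\label{orth}
\Big\|\sum_zo_z\Big\|_0^2\lesssim\sum_z\|o_z\|_\omega^2 .
\end{equation}
This applies to the families $(u_z)$ and $(r_z)$. For the long range part we write
$$
[H_0-E,\widetilde F]=\mp\frac12\sum_{|w|>L}J(w)\sum_{z\in\Lambda}\Big[\sum_{y,\,y+w\in\Lambda}Z_yZ_{y+w},\,u_z\Big].
$$
For a given $w$, the last commutator has norm $\lesssim1$, and it is supported in the union of the balls of radius $6M$ centred at $z$ and $z\pm w$. So \eqref{orth} and \eqref{tail} give $\|[H_0-E,\widetilde F]\|_0\lesssim g^{n+3}|\Lambda|^{1/2}$.

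Finally $P(t)-P$ has zero mean, and $\|\cdot\|_0$ is invariant under the dynamics. Thus
$$
\|P(t)-P\|_\omega\leq2\|P-\widetilde F\|_0+|t|\,\|[H,\widetilde F]\|_0 .
$$
By \eqref{ur} and \eqref{orth}, for $\Lambda$ large enough the right-hand side is
$$
\lesssim|\Lambda|^{1/2}\big(g^{s_1/2}+|t|g^{n+3}\big).
$$
Together with \eqref{scales}, this proves \eqref{diff}.
\end{proof}

\appendix

\section{The case of a finite range potential}\label{appfinite}

\begin{proposition}
Let $H_0$ be given by \eqref{ham}, with $\Phi_x=0$ and with $J$ replaced by any even function of finite support. Let $\beta=h=0$. There exist a translation invariant finite range perturbation $V$ and constants $c_1,c_2>0$ such that, for all $g>0$ and all $x$ far enough from the boundary of $\Lambda$,
$$
\|Z_x(c_1/g)-Z_x\|_\omega\geq c_2 .
$$
\end{proposition}

\begin{proof}
Let $r$ be the range of $J$. Let $V_x$ exchange the spins at $x$ and $x+e_1$ if they are opposite and all the other spins in $B(x,r+1)$ equal $+1$, and let it vanish on the other configurations. We set $V_x=0$ if this ball is not contained in $\Lambda$.

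Such an exchange does not change the energy, so $V$ commutes with $H_0$. Hence $Z_x(t)=e^{igtV}Z_xe^{-igtV}$, and Taylor's formula gives
$$
\|Z_x(t)-Z_x\|_\omega\geq g|t|\,\|[V,Z_x]\|_\omega-\tfrac12g^2t^2\|[V,[V,Z_x]]\| .
$$
The two norms on the right are independent of $g$, $x$ and $\Lambda$, and the first one is positive. It remains to choose $c_1$ small.
\end{proof}

\section{Proof of Lemma \ref{nocancel}}\label{appcancel}

We use two results on o-minimal structures, for which \cite{vdDM96} is a general reference.
\begin{itemize}
\item[(a)] The real field with the exponential function is o-minimal \cite{Wil96}. Consequently, in a family of subsets of $\R$ definable in this structure, the number of connected components is bounded independently of the parameters.
\item[(b)] The real field with all restricted analytic functions and all real powers is polynomially bounded \cite{Mil94}. That is, every function of one variable definable in this structure is bounded by some power $r^p$ for large $r$.
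\end{itemize}

It is enough to consider exactly $k$ points. We regard the $z_i$ as real parameters. In the case \eqref{PL} we also regard $\alpha\in[1,\infty)$ as a parameter, so that $D$ and $p$ will not depend on it. Set
$$
\psi(u)=\sum_{i=1}^k\xi_iJ(z_i+u),
$$
which is real analytic on $\R^d\setminus\{-z_1,\dots,-z_k\}$.

\medskip
\noindent{\bf First step: linear independence.}
Assume that the $z_i$ are distinct and that $\psi$ vanishes on a non-empty open set. We show that $\xi=0$.

If $d\geq2$, the domain of $\psi$ is connected, so $\psi$ vanishes identically. If $\xi_i\neq0$, then $J$ coincides near $0$ with a smooth function. This is false, since $J$ is unbounded if $\alpha>0$, and is not differentiable at $0$ if $\alpha=0$, $\kappa>0$ and $\gamma\leq1$.

If $d=1$, we continue each term holomorphically to the upper half-plane, starting from an interval where $\psi$ vanishes. The sum of the continuations is zero. We have $\alpha>0$, or else $\kappa>0$ and $\gamma<1$. So, as $u\to-z_i$, the derivative of the continuation of $J(z_i+u)$ is unbounded, whereas the other derivatives remain bounded. Hence $\xi_i=0$.

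\medskip
\noindent{\bf Second step: a finite grid is enough.}
By (a), there is an integer $D\geq1$ such that the zero set of $\psi$ on any line has at most $D$ connected components, for all values of $\xi$ and of the parameters. Let $\Omega$ be the closed semialgebraic set of parameters defined by
$$
|z_i-z_j|\geq1\quad(i\neq j),\qquad|z_i|\geq2dD(1+\alpha).
$$
For parameters in $\Omega$, the function $\psi$ is analytic near $[0,D]^d$. If it vanishes at $D+1$ points of a segment in this cube, then it vanishes on a subinterval, and thus on the whole segment. Treating one coordinate after the other, we see that if $\psi$ vanishes on $\{0,\dots,D\}^d$, then it vanishes on the cube. By the first step, the continuous function
$$
\chi(\alpha,z)=\min_{|\eta|_\infty=1}\ \max_{u\in\{0,\dots,D\}^d}\Big|\sum_{i=1}^k\eta_i\frac{J(z_i+u)}{J(z_i)}\Big|
$$
is therefore positive on $\Omega$.

\medskip
\noindent{\bf Third step: a polynomial lower bound.}
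We have
$$
\frac{J(z_i+u)}{J(z_i)}=\exp\Big(-\alpha\log\frac{|z_i+u|}{|z_i|}-\kappa\big(|z_i+u|^\gamma-|z_i|^\gamma\big)\Big).
$$
On $\Omega$, the argument of the logarithm lies in $[\frac12,\frac32]$. Since $\gamma\leq1$, the argument of the exponential is bounded in absolute value by $1+\kappa dD$. So only restrictions of $\log$ and $\exp$ to compact intervals are involved, and $\chi$ is definable in the structure of (b).

The same is true of the function
$$
r\mapsto\sup\{1/\chi(\alpha,z) : (\alpha,z)\in\Omega,\ |z_i|\leq r\text{ for all }i\},
$$
with the convention $\sup\emptyset=0$. This function is non-decreasing, and it is finite because the supremum is taken over a compact set. By (b), it is bounded by $r^p$ for all $r\geq2$, for some integer $p$. Taking $\eta$ proportional to $(\xi_iJ(z_i))_i$ gives the lemma. \qed

\end{document}
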